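\documentclass[12pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the invariant embedding theorem\\ for unimodular planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which unimodular random graphs have a locally finite, isometry-invariant drawing in the Euclidean or the hyperbolic plane? For graphs of finite expected degree, Tim\'ar and T\'oth proved that any locally finite planar drawing suffices, and that amenability decides between the two planes. We give a short proof of their theorem. A counting lemma shows that uniformly random embeddings of finite approximations stabilize, so no decomposition of the infinite graph is needed. The one-ended case is not assumed: we treat the Euclidean plane directly, by moving the vertices onto a square lattice along a random Hilbert curve.
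\end{abstract}

\section{Introduction}

Take a random graph in the Euclidean or hyperbolic plane whose law is invariant under isometries, for instance a Poisson--Delaunay triangulation. Seen from a typical vertex, it is a unimodular random graph \cite{AL07}. The converse problem starts from an abstract unimodular graph and asks for such a drawing. Benjamini and Tim\'ar \cite{BT21} studied this problem for one-ended graphs, and Tim\'ar and T\'oth \cite{TT21} solved it for any number of ends.

The main obstacle is combinatorial. One must choose the cyclic order of the edges at every vertex, without using the root, so that no cycle has infinitely many vertices on both sides. Building on \cite{Tim23}, Tim\'ar and T\'oth do this through the block-cut and Tutte decompositions of the infinite graph. They keep track of the ends by means of a core in each block and a set of special vertices. To pass from cyclic orders to drawings, they use the triangulation and the Euclidean embedding theorem of \cite{BT21}, and the circle packing dichotomy of \cite{AHNR16}. The proof given here uses none of these results.

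\subsection{The main result}

An embedding is \emph{locally finite} if each compact set meets finitely many edges. Invariant and unimodular embeddings, defined in Section~\ref{s:prelim}, are always required to be locally finite. The following is Theorem~1 of \cite{TT21}.

\begin{theorem}[Tim\'ar--T\'oth]\label{t:main}
Let $(G,o)$ be an infinite unimodular random graph with $\E\deg o<\infty$ that almost surely has a locally finite embedding in the plane. For $M\in\{\R^2,\H^2\}$ the following are equivalent.
\begin{enumerate}[(i)]
\item $(G,o)$ has an invariant embedding into $M$.
\item $(G,o)$ has a unimodular embedding of positive intensity into $M$.
\item Either $M=\R^2$ and $(G,o)$ is invariantly amenable, or $M=\H^2$ and $(G,o)$ is invariantly non-amenable.
\end{enumerate}
\end{theorem}

Halin's theorem \cite{Hal66} expresses the planarity hypothesis through forbidden minors, but we will not need it. We overcome the combinatorial obstacle with the next statement, which contains Theorem~5 of \cite{TT21}.

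\begin{theorem}\label{t:comb}
Every infinite, connected, locally finite graph that has a locally finite planar embedding carries an equivariant random combinatorial embedding which is almost surely induced by a locally finite planar embedding.
\end{theorem}

The construction is to collapse everything outside a large finite set to one vertex, and to embed the resulting finite graph uniformly at random. The cyclic orders seen at any fixed set of vertices turn out to be uniformly distributed over their possible values. The set of possible values can only shrink as the finite set grows, so the distribution stabilizes.

A circle packing then gives one of two things: a drawing in $\H^2$ up to isometries, which is what we want, or a drawing in $\R^2$ up to similarities. In the second case we run a random curve through the vertices and an independent one through $\Z^2$, and match them by a canonical homeomorphism of the plane.

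Several ingredients are borrowed. Counting planar embeddings by splitting at one or two vertices is classical, and Lemma~\ref{l:count} could also be extracted from the enumerations in \cite{Cai93,DGMP24}. Wiring the boundary to one vertex appears in \cite[Section~3]{TT21}. Our way of filling faces is a variant of the one in \cite{BT21}. The hyperbolic drawing and the outline of Section~\ref{s:no} follow \cite{BT21,TT21}. Scale-invariant random dyadic systems are used in \cite{GMS22}, and nested partitions are used to order a point process in \cite{HP03}. The formula in Lemma~\ref{l:coord} is a simplified Beurling--Ahlfors extension \cite{BA56}. The contribution of this paper is the stabilization argument and the matching of the two curves.

Section~\ref{s:prelim} fixes the terminology, and Section~\ref{s:comb} proves Theorem~\ref{t:comb}. The drawings are constructed in Section~\ref{s:draw}, which ends with the proof of Theorem~\ref{t:main}. Section~\ref{s:no} rules out the wrong plane. The Appendix proves the equivalence of (i) and (ii).

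\section{Preliminaries}\label{s:prelim}

\subsection{Unimodular random graphs}

Graphs are connected and locally finite. Loops and multiple edges are allowed. A random rooted graph $(G,o)$ is \emph{unimodular} if it obeys the Mass Transport Principle (MTP):
\[
\E\sum_{v}f(G,o,v)=\E\sum_{v}f(G,v,o)
\]
for all nonnegative Borel functions $f$ of birooted graphs. In that case, a property that almost surely holds at the root almost surely holds at all vertices.

We call a random structure on $G$ \emph{equivariant} if its conditional law given $G$ is specified by a Borel rule that commutes with isomorphisms and ignores the root. The MTP then extends to functions of the structure, by taking conditional expectations given $G$. Conversely, a random set $U\subseteq V(G)$ with $(G,o;U)$ unimodular can be taken to be equivariant. Indeed, choose its conditional law to be invariant under the automorphisms fixing $o$. The MTP between neighbours shows that this law does not change when the root moves along an edge.

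We say that $G$ is \emph{(invariantly) amenable} if for each $\varepsilon>0$ there is such a set $U$ with $\P(o\in U)<\varepsilon$ and all components of $G-U$ finite. Amenability survives conditioning on an event of positive probability that does not depend on the root. We call $G$ \emph{(invariantly) non-amenable} if no such conditioning is amenable. For ergodic $G$ this just means that $G$ is not amenable. For non-ergodic $G$ the theorem has to be read with this convention, because a mixture of $\Z^2$ and the $3$-regular tree embeds invariantly in neither plane.

\subsection{Unimodular and invariant embeddings}

Let $M$ be $\R^2$ or $\H^2$, with origin $0$, and write $|B|$ for the area of $B\subseteq M$. A \emph{drawing} is a locally finite embedding into $M$, considered up to isometries. A \emph{unimodular embedding} of $(G,o)$ is a random rooted drawing $(D,o)$ that obeys the MTP and whose underlying rooted graph has the law of $(G,o)$. Every equivariant drawing of $G$ is one. Its \emph{intensity} is $1/\E|\Vor(o)|$, where $\Vor(v)=\Vor(D,v)$ is the Voronoi cell of the vertex $v$.

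An \emph{invariant embedding} of $(G,o)$ is a random locally finite embedded graph with isometry-invariant law and finite vertex intensity, whose Palm version is a unimodular embedding of $(G,o)$. The next fact is due to Rother and Z\"ahle \cite{RZ90} and Last \cite{Las10}. A short proof is given in the Appendix.

\begin{proposition}\label{p:palm}
A unimodular embedding is the Palm version of an invariant embedding if and only if its intensity is positive.
\end{proposition}

\section{Unimodular combinatorial embeddings}\label{s:comb}

Each edge gives two \emph{darts}, one for each direction. A \emph{combinatorial embedding} $\pi=(\pi_v)$ assigns to each vertex $v$ a cyclic order of the darts leaving $v$. For a finite graph $H$, let $P(H)$ be the set of combinatorial embeddings induced by embeddings of $H$ in the oriented sphere. Whitney's theorem states that $|P(H)|=2$ if $H$ is simple, planar and $3$-connected; see \cite[Chapter~2]{MT01}.

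\subsection{Counting embeddings of finite graphs}

\begin{lemma}\label{l:count}
Let $H$ be a finite planar graph and $A\subseteq V(H)$. The nonempty fibres of the map $\pi\mapsto\pi|_A$ on $P(H)$ all have the same size.
\end{lemma}

\begin{proof}
We subdivide any loops and then use induction on the number of edges. There is nothing to prove if $|P(H)|\le2$. This covers graphs with at most two edges, the triangle, and simple $3$-connected graphs. Any other $H$ has a set $S$ of one of the following kinds:
\begin{enumerate}[(a)]
\item $S=\{u\}$, where $u$ is a cut vertex;
\item $H$ has no cut vertex, and $S=\{u,v\}$ separates $H$ or spans parallel edges.
\end{enumerate}
Let $B_1,\dots,B_k$ be the \emph{branches} at $S$. A branch is either a component of $H-S$ together with its edges to $S$, or a single edge $uv$. Put $H_i=B_i$ in case (a). In case (b), let $H_i$ be $B_i$ with a new edge $uv$. Each $H_i$ has fewer edges than $H$.

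In case (a), we have $\pi\in P(H)$ if and only if each restriction $\pi^i$ lies in $P(H_i)$ and no two branches alternate around $u$ in the pattern $i,j,i,j$. The condition is necessary because two darts of a branch at $u$ lie on a cycle in that branch, and cycles that meet only at $u$ cannot cross there. It is sufficient because, without alternation, some branch occupies an interval around $u$. We can embed the other branches by induction on $k$, and draw this one in the appropriate corner. The number $c$ of ways to merge $\pi^1_u,\dots,\pi^k_u$ without alternation depends only on the lengths of these cyclic orders.

In case (b), every branch contains a path from $u$ to $v$. Let $\pi\in P(H)$. Two darts of $B_i$ at $u$ lie on a cycle in $B_i-v$, and the darts of all other branches at $u$ lie on the same side of this cycle as $v$. Hence each branch occupies an interval around $u$, and likewise around $v$. The $k$ paths cut the sphere into lunes, so the cyclic orders of the branches at $u$ and at $v$ are opposite. Replacing the other branches by the new edge gives $\pi^i\in P(H_i)$. Conversely, any choice of the $\pi^i\in P(H_i)$, together with any of the $c=(k-1)!$ cyclic orders of the branches, comes from exactly one $\pi\in P(H)$: draw the branches in adjacent lunes with poles $u$ and $v$.

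Now fix a value $\alpha$ attained by $\pi|_A$. It determines the restriction of each $\pi^i$ to $A\cap V(H_i)$. By induction, the number $n_i$ of elements of $P(H_i)$ with this restriction does not depend on $\alpha$. If $A\cap S=\emptyset$, all $c$ ways of combining the $\pi^i$ agree with $\alpha$. Otherwise exactly one does. So the fibre has size $c\prod_i n_i$ in the first case and $\prod_i n_i$ in the second.
\end{proof}

\subsection{Wiring at infinity}

For the rest of this section $G$ is a fixed graph as in Theorem~\ref{t:comb}. Call a finite nonempty set $K\subset V(G)$ \emph{full} if all components of $G-K$ are infinite. Every finite set is contained in a full one. Let $G_K$ be the finite graph obtained by deleting the edges of $G-K$ and identifying all vertices outside $K$ to a single vertex $\infty$.

\begin{lemma}\label{l:limit}
There is an equivariant random combinatorial embedding $\pi$ of $G$ such that almost surely, for every full $K$, some element of $P(G_K)$ agrees with $\pi$ on $K$.
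\end{lemma}

\begin{proof}
First, $G_K$ is planar when $K$ is full. Take a locally finite embedding of $G$ and view it in the sphere. Each component of $G-K$ contains a ray, which converges to the point at infinity. So the image of $G-K$ together with that point is arcwise connected. It therefore contains a finite topological tree through the outer endpoints of the edges leaving $K$. Contracting this tree gives $G_K$.

For a finite set $A$ and a full $K\supseteq A$, put
\[
R_A^K=\{\sigma|_A:\sigma\in P(G_K)\}\neq\emptyset .
\]
If $K\subseteq L$ are full, then $G_L-K$ is connected. Contracting it to a point gives $G_K$ and preserves the cyclic orders on $K$. Hence $R_A^L\subseteq R_A^K$. These finite sets therefore equal a fixed nonempty set $R_A$ for all sufficiently large full $K$.

By Lemma~\ref{l:count}, for such $K$ the restriction to $A$ of a uniform element of $P(G_K)$ is uniform on $R_A$. Given $A\subseteq B$, we can use the same $K$ for both sets. So the uniform measures on the sets $R_A$ are consistent, and Kolmogorov's theorem yields $\pi$. It is equivariant, since $R_A=\bigcap_K R_A^K$ is defined from $G$ and $A$ alone. Finally, $\pi|_K\in R_K\subseteq R_K^K$ almost surely.
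\end{proof}

\subsection{Filling the faces}

The \emph{facial walks} of $\pi$ are obtained by following each dart by the successor of its reverse. They are closed or bi-infinite. We glue triangles onto them as follows.

Onto a closed facial walk of length $k$, glue a disc made of $k$ triangles around a new vertex. On a bi-infinite facial walk, toss a coin to select one of the two classes of alternate corners. At each selected corner glue a triangle onto the two adjacent edges, with its tip at the corner. The third sides form a new bi-infinite walk, on which we repeat the procedure forever with fresh coins. Almost surely each corner is selected after finitely many rounds.

Call the resulting equivariant complex $X$. A triangle in a disc is \emph{owned} by the tail of the dart that forms its base. Any other triangle is owned by the vertex at its tip. Thus each $v\in V(G)$ owns exactly $\deg v$ triangles.

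\begin{proposition}\label{p:plane}
Almost surely $X$ is homeomorphic to the plane.
\end{proposition}

\begin{proof}
Each edge is glued to two sides of triangles, and the triangles around each vertex form one finite cycle. So $X$ is a noncompact surface without boundary, and it suffices to show that it is simply connected. Any closed edge path can be pushed into $G$ across finitely many triangles. It remains to contract a given cycle $C$ of $G$.

Take a full $K$ containing $V(C)$, and an embedding of $G_K$ in the sphere that agrees with $\pi$ on $K$. Of the two discs bounded by $C$, consider the one that does not contain $\infty$. The boundary walks of the faces in this disc avoid $\infty$, so they are closed facial walks of $\pi$. All of them bound discs in $X$. Hence $C$ is contractible in $X$.
\end{proof}

The inclusion $G\subset X$ is a locally finite embedding that induces $\pi$. This proves Theorem~\ref{t:comb}.

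\section{Embeddings into $\H^2$ and $\R^2$}\label{s:draw}

Let $(G,o)$ be as in Theorem~\ref{t:main}, and let $T$ be the second barycentric subdivision of $X$. This is a simplicial triangulation of the plane that contains a subdivision of $G$. Each triangle of $X$ is divided into $36$ triangles of $T$.

We use the circle packing theorem of He and Schramm \cite{Sch91,HS93,HS95}. It says that a locally finite simplicial triangulation of the plane is the tangency graph of a circle packing whose carrier is either $\R^2$ or $\H^2$, and that only one of the two cases occurs. The triangulation is called \emph{parabolic} or \emph{hyperbolic} accordingly. The packing is unique up to similarities in the first case and up to isometries in the second. Joining the centres of tangent circles by geodesics realizes the triangulation as a locally finite triangulation of the carrier. The packing depends measurably on the triangulation \cite[Section~3.4]{AHNR16}.

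Let $p(G)$ be the conditional probability, given $G$, that $T$ is hyperbolic. It does not depend on the root.

\subsection{The hyperbolic case}

\begin{proposition}\label{p:hyp}
If $p(G)>0$ almost surely, then $(G,o)$ has a unimodular embedding of positive intensity into $\H^2$.
\end{proposition}

\begin{proof}
Given $G$, sample $T$ conditioned to be hyperbolic. Its packing gives an equivariant drawing of $G$. Let $W_v$ be the union of the triangles owned by $v$. These sets tile $\H^2$, and each geodesic triangle has area less than $4$. Letting $u$ send mass $|W_u\cap\Vor(v)|$ to $v$, we get
\[
\E|\Vor(o)|=\E|W_o|\le 4\cdot 36\,\E\deg o<\infty.\qedhere
\]
\end{proof}

\subsection{A line through the vertices}

Identify $\R^2$ with $\C$. A \emph{line} is a continuous injection $\ell:\R\to\C$ with $|\ell(t)|\to\infty$ as $|t|\to\infty$.

\begin{lemma}\label{l:line}
Let $V\subset\C$ be the vertex set of a locally finite embedding of an infinite unimodular graph, equivariant up to similarities. One can construct from $V$ a random line $\ell$ with $\ell(\Z)=V$, specified up to integer shifts of time. The construction commutes in law with similarities.
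\end{lemma}

\begin{proof}
Hilbert's curve \cite{Hil91} orders the dyadic subsquares of each size in the unit square so that consecutive squares share a side. Each order refines the previous one, and the orders within each quarter form a similar copy of the whole. Call any similar copy of this structure a \emph{Hilbert square}.

Let $s$ be uniform in $[0,1)$. Given $s$, let $Q_n$ be a Hilbert square of side $2^{n+s}$, turned by a uniform element of $O(2)$ and placed so that the origin is a uniform point in it. The quarter of $Q_n$ containing the origin has the law of $Q_{n-1}$. So we can couple the $Q_n$, $n\in\Z$, to be nested in this way, and then they almost surely exhaust $\C$. Their dyadic subsquares form an ordered system whose law is invariant under similarities. For orthogonal maps this is clear. Scaling shifts $s$ modulo $1$ and renumbers the levels. A fixed translation changes the law of $Q_n$ by $O(2^{-n})$ in total variation, and $Q_n$ determines the system inside it.

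Almost surely no point of $V$ lies on the boundary of a square. Call a square of the system a \emph{cell} if it is maximal among those containing at most one point of $V$. Each large $Q_n$ is the union of finitely many cells, which are consecutive in Hilbert's order. Two consecutive cells share a boundary segment, as one sees by subdividing them to a common size. In particular, $V$ is ordered like an interval of $\Z$. It has no first or last element, since all vertices could send unit mass to it, violating the MTP. So both $V$ and the set of cells are ordered like $\Z$.

Mark in each cell its point of $V$, or its centre if it has none. Join the marks of consecutive cells by two straight segments, through the midpoint of their common boundary segment. The resulting curve is simple because cells are convex. It tends to infinity because bounded sets meet finitely many cells. Traverse it at constant speed between consecutive points of $V$, taking unit time for each step.
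\end{proof}

\subsection{The Euclidean case}

A line gives canonical coordinates on the whole plane.

\begin{lemma}\label{l:coord}
To each line $\ell$ one can assign, in a Borel way, a homeomorphism $\Phi_\ell:\C\to\R^2$ with $\Phi_\ell(\ell(t))=(t,t)$, such that
\[
\Phi_{a\ell+b}(az+b)=\Phi_\ell(z),\qquad \Phi_{\ell(\cdot+k)}(z)=\Phi_\ell(z)-(k,k)
\]
for all $a\in\C\setminus\{0\}$, $b\in\C$ and $k\in\R$.
\end{lemma}

\begin{proof}
Together with $\infty$, the line is a Jordan curve in the Riemann sphere. By the theorems of Riemann and Carath\'eodory, there is a conformal map $\phi$ from the upper half-plane onto the domain to the left of $\ell$ which extends to a homeomorphism of the closures fixing $\infty$. Then $h=\ell^{-1}\circ\phi|_\R$ is an increasing homeomorphism of $\R$. For $y\ge0$ set
\[
\Phi_\ell(\phi(x+iy))=\big(h(x-y),\,h(x+y)\big).
\]
This maps the closed left side of $\ell$ homeomorphically onto $\{(t_1,t_2):t_1\le t_2\}$. The map $\phi$ is unique up to precomposition with an increasing real affine map, and such a change does not affect $\Phi_\ell$.

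On the right side of $\ell$ use the lower half-plane and the same formula with $y\le0$. The image is $\{t_1\ge t_2\}$, and both definitions send $\ell(t)$ to $(t,t)$. The two identities follow from the definition. Measurability follows from the continuous dependence of the Riemann map on the Jordan curve \cite[Chapter~2]{Pom92}.
\end{proof}

\begin{proposition}\label{p:euc}
If $p(G)<1$ almost surely, then $(G,o)$ has a unimodular embedding into $\R^2$ whose vertex set is a unit square lattice. In particular, its intensity is $1$.
\end{proposition}

\begin{proof}
Given $G$, sample $T$ conditioned to be parabolic. Take the embedding of $G$ given by its packing, and reflect it with probability $1/2$. The result $D$ is equivariant up to maps $z\mapsto az+b$. Let $\ell$ be the line through its vertices from Lemma~\ref{l:line}, with $\ell(0)=o$.

Independently, apply Lemma~\ref{l:line} to the square lattice. This gives a line $\gamma$ with $\gamma(\Z)=\Z^2$ and $\gamma(0)=0$. It has stationary increments: for $k\in\Z$,
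\begin{equation}\label{e:stat}
\gamma(\cdot+k)-\gamma(k)\ \overset{d}{=}\ \gamma .
\end{equation}
Indeed, translation invariance gives, for each $z\in\Z^2$ and each measurable set $\mathcal A$ of lines,
\[
\P\big(\gamma(k)=z,\ \gamma(\cdot+k)-z\in\mathcal A\big)=\P\big(\gamma(-k)=-z,\ \gamma\in\mathcal A\big),
\]
and we sum over $z$.

Let $\Psi=\Phi_\gamma^{-1}\circ\Phi_\ell$. This is a homeomorphism of the plane with $\Psi\circ\ell=\gamma$. So $\Psi(D)$ is a locally finite embedding of $G$ with vertex set $\Z^2$. By Lemmas~\ref{l:line} and~\ref{l:coord}, its law is unchanged if $D$ is replaced by $aD+b$.

Moving the root to $\ell(k)$ replaces $\ell$ by $\ell(\cdot+k)$. By \eqref{e:stat} we may at the same time replace $\gamma$ by $\gamma(\cdot+k)-\gamma(k)$. By Lemma~\ref{l:coord}, this turns $\Psi$ into $\Psi-\gamma(k)$. Hence the law of $\Psi(D)$ up to isometries does not depend on the root, and the drawing is equivariant.
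\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Conditions (i) and (ii) are equivalent by Proposition~\ref{p:palm}.

Assume (ii). If $M=\R^2$, then $G$ is amenable by Proposition~\ref{p:noeuc} below. If $M=\H^2$, note that (ii) survives conditioning $G$ on an event of positive probability that does not depend on the root. So $G$ is non-amenable by Proposition~\ref{p:nohyp} below. This proves (iii).

For the converse, suppose that $G$ is amenable. If $\{p(G)>0\}$ had positive probability, conditioning on it would give an amenable graph to which Proposition~\ref{p:hyp} applies. This contradicts Proposition~\ref{p:nohyp}. So $p(G)=0$ almost surely, and Proposition~\ref{p:euc} gives (ii) for $\R^2$.

Suppose that $G$ is non-amenable. If $\{p(G)<1\}$ had positive probability, conditioning on it would give an amenable graph, by Propositions~\ref{p:euc} and~\ref{p:noeuc}. So $p(G)=1$ almost surely, and Proposition~\ref{p:hyp} gives (ii) for $\H^2$.\qed

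\section{Isoperimetric obstructions}\label{s:no}

\begin{proposition}\label{p:noeuc}
A graph with a unimodular embedding into $\R^2$ is amenable.
\end{proposition}

\begin{proof}
Lay down a square grid of mesh $L$, with a uniformly random rotation and shift. Let $U$ consist of the vertices that have a neighbour in another square. Each component of $G-U$ lies in a single square, so it is finite. By dominated convergence, $\P(o\in U)\to0$ as $L\to\infty$.
\end{proof}

\begin{proposition}\label{p:nohyp}
An amenable graph has no unimodular embedding of positive intensity into $\H^2$.
\end{proposition}

\begin{proof}
If $A\subset\H^2$ has finite area, then at least half of this area lies within distance $1$ of the complement of $A$. Indeed, in the half-plane model the map $x+iy\mapsto x+iy/2$ doubles areas and moves points by $\log2<1$. So it sends the remaining part of $A$ into $A$, and that part has area at most $|A|/2$.

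Suppose there is an embedding with $a=\E|\Vor(o)|<\infty$. Local finiteness gives $a>0$. Sample equivariant sets $U_n$ witnessing amenability, with $\P(o\in U_n)\le2^{-n}$. Almost surely the root, and hence every vertex, lies in only finitely many $U_n$. Partition the vertices into the components of $G-U_n$ and the singletons of $U_n$. The classes are finite, and any given vertex belongs to the class of $o$ for all large $n$.

Let $A_n(v)$ be the union of the Voronoi cells in the class of $v$. Let $b_n(v)$ be the area of the part of $\Vor(v)$ within distance $1$ of the complement of $A_n(v)$. By the first paragraph, the sum of $b_n(v)$ over a class is at least half the sum of $|\Vor(v)|$. Averaging over classes with the MTP gives $\E b_n(o)\ge a/2$.

On the other hand, every bounded set meets finitely many Voronoi cells, so it lies in $A_n(o)$ for all large $n$. Since $b_n(o)\le|\Vor(o)|$, dominated convergence gives $\E b_n(o)\to0$. This is a contradiction.
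\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:palm}]
Haar measure $dg$ on the isometry group of $M$ is invariant under left and right multiplication and under inversion. Normalize it so that $\{g:g0\in B\}$ has measure $|B|$. An invariant embedded graph $\mathfrak G$ has intensity $\lambda$ and Palm version $(D,o)$ exactly when the refined Campbell formula
\begin{equation}\label{e:camp}
\E\sum_{v\in V(\mathfrak G)}f(\mathfrak G,v)=\lambda\,\E\int f(gD,go)\,dg
\end{equation}
holds for all measurable $f\ge0$; see \cite{Las10}. By right invariance, the integral does not depend on the representative of the drawing. Taking $f(\mathfrak G,v)=\one\{0\in\Vor(\mathfrak G,v)\}$ gives $1=\lambda\,\E|\Vor(o)|$. So the Palm version has positive intensity.

Conversely, let $(D,o)$ be a unimodular embedding with $\lambda=1/\E|\Vor(o)|>0$. Define the law of $\mathfrak G$ by
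\[
\E F(\mathfrak G)=\lambda\,\E\int\one\{0\in\Vor(gD,go)\}\,F(gD)\,dg .
\]
This has total mass $1$. Let $u$ send to $v$ the mass $\int\one\{0\in\Vor(gD,gu)\}f(gD,gv)\,dg$. For almost every $g$ the origin lies in exactly one Voronoi cell of $gD$, so the MTP gives \eqref{e:camp}.

By left invariance, the right side of \eqref{e:camp} is unchanged when $f$ is composed with an isometry. Apply this to $f(\mathfrak G,v)=F(\mathfrak G)\,w(\mathfrak G,v)$, where $w(\mathfrak G,\cdot)$ is the uniform distribution on the vertices closest to $0$. It follows that the law of $\mathfrak G$ is invariant. By \eqref{e:camp}, its intensity is $\lambda$ and its Palm version is $(D,o)$.
\end{proof}

\end{document}
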